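\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\En}{\mathcal E}
\newcommand{\Ex}{\mathtt E}
\newcommand{\T}{\mathcal T}
\newcommand{\data}{\mathtt{data}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Partial regularity of nonlocal minimal surfaces in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular set of a stationary circle-valued fractional harmonic map of order $2s\in(1,2)$ in $\R^n$ is a $C^{1,\alpha}$ submanifold of codimension two, for every $\alpha<2s-1$, wherever the map is close to a flat vortex. For minimizers, and $s$ close to one, this describes the whole singular set up to a closed set of dimension at most $n-3$.
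\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper proves a differentiability theorem for nonlocal minimal surfaces of codimension two. These surfaces were proposed by Serra \cite{Se} and studied by Caselli, Freguglia \& Picenni \cite{CFP1,CFP2}. The fractional mass of a surface is the least fractional Dirichlet energy of a circle-valued map winding around it. Its critical points are accordingly understood as singular sets of critical points of
\[
\En(u;\Omega):=\frac{\gamma_{n,s}}2\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\frac{|u(Z)-u(Z')|^2}{|Z-Z'|^{n+2s}}\dd Z\dd Z',\qquad \frac12<s<1,
\]
among maps $u\colon\R^n\to S^1\subset\mathbb C$. Here $\Omega\subset\R^n$ is bounded and open, $n\ge3$, and $\gamma_{n,s}$ is the normalizing constant of $(-\Delta)^s$.

\begin{definition}
Let $u\colon\R^n\to S^1$ satisfy $\En(u;\Omega)<\infty$. It is \emph{stationary} in $\Omega$ if it is critical both for the variations $(u+\eps\varphi)/|u+\eps\varphi|$, $\varphi\in C_c^\infty(\Omega;\mathbb C)$, and for the flows of vector fields compactly supported in $\Omega$. It is a \emph{minimizer} if $\En(u;\Omega)\le\En(v;\Omega)$ for every circle-valued $v$ with $\operatorname{spt}(u-v)\Subset\Omega$. The \emph{singular set} $\Sigma_u$ consists of the points of $\Omega$ in no neighbourhood of which $u$ is continuous.
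\end{definition}

Minimizers are stationary. Millot, Pegon \& Schikorra \cite{MPS} proved that a stationary map is smooth outside $\Sigma_u$ and that $\dim_{\mathcal H}\Sigma_u\le n-2$. The question is whether $\Sigma_u$ really is a surface.

Write $\R^n=\R^2\times\R^m\ni(x,y)$, with $m=n-2$, and let $\phi(x,y):=x/|x|$. A \emph{flat vortex} is the composition of $\phi$ with an isometry of $\R^n$, and its \emph{axis} is its singular plane. A \emph{tangent map} of $u$ at $Z$ is a limit of $u(Z+\rho_k\,\cdot)$ with $\rho_k\to0$. We set
\[
\mathcal R_u:=\{Z\in\Sigma_u:\ \text{some tangent map of $u$ at $Z$ is a flat vortex}\}.
\]

\begin{theorem}[Partial regularity]\label{t1}
Let $1/2<s<1$ and let $u$ be stationary in $\Omega$. Then $\mathcal R_u$ is relatively open in $\Sigma_u$, and it is an $(n-2)$-dimensional submanifold of class $C^{1,\alpha}$ for every $\alpha<2s-1$. There is an absolute constant $s_0<1$ such that, if $s\ge s_0$ and $u$ is a minimizer, then
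\[
\begin{cases}
\dim_{\mathcal H}(\Sigma_u\setminus\mathcal R_u)\le n-3,\\
\Sigma_u\setminus\mathcal R_u\ \text{is locally finite in $\Omega$ when $n=3$.}
\end{cases}
\]
\end{theorem}

Behind this result is a smallness criterion. We denote by the corresponding capital letter the Caffarelli--Silvestre extension \cite{CS} of a map to $\R^{n+1}_+=\{t>0\}$. We put $\mathrm d\mu:=d_s\,t^{1-2s}\dd X$, with $d_s$ chosen so that the conormal derivative of $U$ is $(-\Delta)^su$. For $Z\in\R^n$, $D_\rho(Z)$ is a ball of $\R^n$ and $B_\rho(Z)$ is the concentric upper half-ball of $\R^{n+1}_+$. With $N:=n+2-2s$ let
\[
\Theta_u(Z,\rho):=\rho^{2-N}\int_{B_\rho(Z)}|\nabla U|^2\dd\mu .
\]

\begin{definition}[Excess]
The excess of $u$ with respect to a flat vortex $\phi'$ is
\[
\Ex_u(\phi';Z,\rho):=\Big(\rho^{-N}\int_{B_\rho(Z)}|U-\Phi'|^2\dd\mu\Big)^{1/2}.
\]
\end{definition}

\begin{theorem}[$\eps$-regularity]\label{t2}
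Let $1/2<s<1$, $0<\alpha<2s-1$ and $\Lambda>0$. There are $\eps_{\mathtt b},c>0$, depending only on $n,s,\Lambda,\alpha$, with the following property. If $u$ is stationary in $D_2$ and
\[
\Theta_u(0,2)\le\Lambda,\qquad \eps:=\Ex_u(\phi;0,1)\le\eps_{\mathtt b},
\]
then
\[
\Sigma_u\cap\{|x|<\tfrac14,\ |y|<\tfrac1{10}\}=\{(h(y),y):|y|<\tfrac1{10}\},\qquad\|h\|_{C^{1,\alpha}}\le c\eps .
\]
At each point $Z$ of this graph the tangent map is unique, it is a flat vortex $\phi^Z$, and
\begin{equation}\label{decay}
\Ex_u(\phi^Z;Z,\rho)\le c\eps\rho^\alpha\qquad\text{for }0<\rho\le1/2 .
\end{equation}
\end{theorem}

We add a few comments.
\begin{itemize}
\item Theorem \ref{t2} holds for every $s\in(1/2,1)$. It assumes neither minimality nor stability, and nothing about $\Sigma_u$.
\item The excess contains a tail, since $U-\Phi$ is the Poisson integral of $u-\phi$. It is small when $\int_{\R^n}|u-\phi|(1+|Z|)^{-n-2s}\dd Z$ is small.
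\item The restriction $s\ge s_0$ comes only from the classification of planar minimizing cones in Proposition \ref{class}. We have not proved that classification for all $s>1/2$. We also make no claim about higher smoothness of $\mathcal R_u$, or about optimality of the bound $n-3$.
\end{itemize}

\subsection{Strategy}
Our argument parallels the nonlocal linearization scheme of De Filippis, Mingione \& Nowak \cite{DMN}. For nonlinear systems of order $2s>1$ they measure the distance of a solution from affine maps and blow up the difference. This leads to a linear system with translation-invariant coefficients, again of order $2s$, which is solved by affine maps. The excess then decays with every exponent $\alpha<2s-1$.

Here we linearize the \emph{position of the singular set}, with flat vortices in the role of affine maps. The blow-up of $U-\Phi$ behaves near the axis like $-\kappa(y)\cdot\nabla_x\Phi$, where $\kappa$ is the normalized displacement of the singular set. The tangent system turns out to be $(-\Delta_y)^s\kappa=0$, in its extended form \eqref{bal}. The spectral gap in Lemma \ref{gap} shows that, apart from a smooth change of phase, the rest of the blow-up decays with every exponent below $2s-1$.

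Unlike in \cite{DMN}, the comparison maps are singular and the blow-up is unbounded. To control it near the axis we adapt the $L^2$ estimates and the balancing argument of Simon \cite{Si}. They require points of high density all along the axis, whereas topology only provides singular points. Proposition \ref{dens} closes this gap without classifying the cones of low density.

\subsection{Comparisons with earlier results}
In codimension one, flatness implies regularity for minimizers by Caffarelli, Roquejoffre \& Savin \cite{CRS}; for stationary sets see \cite{MSW,Fl}. In codimension two, the closest results known to us are the dimension bound of \cite{MPS} and the global regularity estimates of He, Xiang \& Zheng \cite{HXZ}. We know of no earlier result giving differentiability of $\Sigma_u$. For the local Dirichlet energy, the closest analogue is the theorem of Hardt \& Lin \cite{HL2}: the singular set of a minimizing map from a four-dimensional ball to $S^2$ consists, locally, of finitely many points and H\"older continuous arcs. For $s=1/2$, planar minimizing cones with values in $S^1$ were classified by Millot \& Pegon \cite{MP}.

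\subsection{Organization of the paper}
Section \ref{s2} collects known facts, and Section \ref{s3} proves the density bound. The linear theory is in Section \ref{s4} and the flatness improvement is in Section \ref{s5}. Section \ref{s6} deals with minimizers. The main theorems are proved in Section \ref{s7}.

\section{Preliminary material}\label{s2}

\subsection{Basics and notation}
Constants denoted by $c$ depend on $\data\equiv(n,s,\Lambda)$, and on $\alpha$ where it appears. We fix $\beta:=1-s$. The dot is the real scalar product, also in $\mathbb C\simeq\R^2$. We write $x=|x|e^{i\vartheta}$, and we write points of $\R^{n+1}_+$ as $X=(z,y)$ with $z=(x,t)=r\omega$. Here $r=|z|$, and $\omega$ belongs to the upper hemisphere $\mathbb S\subset\R^3$. We put $R=|X|$. Then
\[
\mathrm d\mu=r^{3-2s}\dd r\dd\sigma\dd y,\qquad \mathrm d\sigma:=d_s\,\omega_3^{1-2s}\dd\mathcal H^2 .
\]
The weighted space $H^1$ of a half-ball, or of $\mathbb S$, embeds compactly into the weighted $L^2$, and its trace operator is compact into $L^2$.

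The extension $\Phi$ of $\phi$ depends only on $\omega$, and $|\nabla\Phi|\le c/r$. Thus $\Phi\in H^1(B_\rho;\mu)$, and $\Theta_*:=\Theta_\phi(0,\rho)$ does not depend on $\rho$. For $\xi\in\R^2$ let $\phi_\xi:=\phi(x-\xi,y)$. For every $Z$ and $\rho$,
\begin{equation}\label{transl}
\int_{B_\rho(Z)}|\Phi_\xi-\Phi|^2\dd\mu\le c\rho^{N-2}|\xi|^2 .
\end{equation}
The reverse inequality holds when $Z=(\xi,\eta)$ and $|\xi|\le\rho/c$. This follows by scaling, since $\partial_{x_1}\Phi$ and $\partial_{x_2}\Phi$ are linearly independent in $L^2(B_1;\mu)$.

\subsection{Stationary maps}
The following facts are from \cite[Sections 2, 3 and 5--7]{MPS}. For the stratification argument in (f) see also \cite[Chapter 3]{Si2}.

\begin{proposition}\label{mps}
Let $1/2<s<1$ and let $u$ be stationary in $\Omega$.
\begin{enumerate}
\item[(a)] Put $\lambda_u(Z):=\frac{\gamma_{n,s}}2\int|u(Z)-u(Z')|^2|Z-Z'|^{-n-2s}\dd Z'$. For bounded $\Psi\in H^1(\mu)$ with compact support in $\R^{n+1}_+\cup\Omega$,
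\begin{equation}\label{el}
\int\nabla U\cdot\nabla\Psi\dd\mu=\int_\Omega\lambda_u\,u\cdot\Psi\dd Z .
\end{equation}
\item[(b)] For $C^1$ fields $Y$ with compact support in $\R^{n+1}_+\cup\Omega$ and $Y_t=0$ on $\{t=0\}$,
\begin{equation}\label{stat}
\int\Big[|\nabla U|^2\Big(\operatorname{div}Y+(1-2s)\frac{Y_t}t\Big)-2\sum_{i,j}\partial_iU\cdot\partial_jU\,\partial_iY_j\Big]\dd\mu=0 .
\end{equation}
\item[(c)] If $D_{\rho'}\subset\Omega$ and $\rho<\rho'$, then
\[
\Theta_u(0,\rho')-\Theta_u(0,\rho)=2\int_{B_{\rho'}\setminus B_\rho}R^{2-N}|\partial_RU|^2\dd\mu,
\]
and likewise at any centre. The density $\Theta_u(Z):=\lim_{\rho\to0}\Theta_u(Z,\rho)$ is upper semicontinuous.
\item[(d)] There are $\eps_*,c_*>0$, depending on $n,s$, such that $D_{2\rho}(Z)\subset\Omega$ and $\Theta_u(Z,\rho)\le\eps_*$ imply $|\nabla u|\le c_*/\rho$ in $D_{\rho/c_*}(Z)$. Moreover $\Sigma_u=\{\Theta_u>0\}$, $u$ is smooth in $\Omega\setminus\Sigma_u$, and $\dim_{\mathcal H}\Sigma_u\le n-2$.
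\item[(e)] Let $u_k$ be stationary in $\Omega$, with locally bounded energies, and let $u_k\to u$ a.e. in $\R^n$. Then $u$ is stationary in every $\Omega'\Subset\Omega$, $\En(u_k-u;\Omega')\to0$, and $U_k\to U$ in $H^1(\mu)$ locally in $\R^{n+1}_+\cup\Omega$. The energies may be measured either by $\En$ or by $\int|\nabla U_k|^2\dd\mu$.
\item[(f)] Tangent maps exist and are stationary cones, that is, they are homogeneous of degree zero. For a stationary cone $v$ one has $\Theta_v\le\Theta_v(0)$. Equality holds on a linear subspace, the \emph{spine}, along which $v$ is invariant. The points of $\Sigma_u$ at which all tangent maps have spine of dimension at most $n-3$ form a set of dimension at most $n-3$.
\end{enumerate}
\end{proposition}

By (c) and (e), the density is also upper semicontinuous along convergent sequences of maps. By (d), the spine of a nonconstant stationary cone has dimension at most $n-2$. If its dimension is $n-2$, then after a rotation the cone is $g(e^{i\vartheta})$, and $g$ is smooth, again by (d).

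\begin{lemma}\label{stab}
In the setting of \textnormal{(e)}, let $K\subset\Omega\setminus\Sigma_u$ be compact. For large $k$ the maps $u_k$ are smooth near $K$, and $u_k\to u$, $\lambda_{u_k}\to\lambda_u$ uniformly on $K$. Moreover, let $u_k$ be any circle-valued maps with $U_k\to\Phi'$ in $L^2$ of some half-ball, where $\phi'$ is a flat vortex. Then $u_k\to\phi'$ in $L^2_{\rm loc}(\R^n)$.
\end{lemma}

\begin{proof}
By (d) and (e), the $u_k$ are uniformly Lipschitz near $K$ for large $k$. This gives the first assertion, using dominated convergence for $\lambda_{u_k}$. For the second, the extension of any weak-$*$ limit of $u_k$ is real analytic and equals $\Phi'$ on an open set. So that limit is $\phi'$. The convergence is strong because $|u_k|=|\phi'|=1$.
\end{proof}

\subsection{Homogeneous functions in the plane}
The formula for the Fourier transform of $|x|^\gamma e^{ik\vartheta}$ \cite[Chapter IV, Section 4]{SW} gives, for $k\in\mathbb Z$ and $x\ne0$,
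\[
(-\Delta)^se^{ik\vartheta}=c_{|k|}|x|^{-2s}e^{ik\vartheta},\qquad(-\Delta)^s\big(|x|^{-1}e^{ik\vartheta}\big)=b_{|k|}|x|^{-1-2s}e^{ik\vartheta},
\]
where
\[
c_k=2^{2s-1}k\,\frac{\Gamma(\frac k2+s)}{\Gamma(\frac k2+1-s)},\qquad b_k=2^{2s}\,\frac{\Gamma(\frac{k+1}2+s)}{\Gamma(\frac{k+1}2-s)} .
\]
Since $s>1/2$, log-convexity of $\Gamma$ and the identity $\Gamma(z+1)=z\Gamma(z)$ yield
\begin{equation}\label{cb}
c_k\ge kc_1,\qquad b_0<0<b_1<b_2<\cdots,\qquad b_0+b_2=2c_1 .
\end{equation}
In particular $\phi$ satisfies \eqref{el} with $\lambda_\phi=c_1|x|^{-2s}$.

If $v=g(e^{i\vartheta})$ with $g\colon S^1\to S^1$ smooth, then $\Theta_v(0)$ is a fixed multiple of $\int_{\mathbb S}|\nabla_\omega V|^2\dd\sigma=2\pi\sum c_{|k|}|\hat g_k|^2$. Since $\deg g=\sum k|\hat g_k|^2$, we obtain
\begin{equation}\label{degree}
\Theta_v(0)\ge|\deg g|\,\Theta_* .
\end{equation}

\section{Fine properties of the singular set}\label{s3}

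Let $u$ be stationary in $\Omega$. The degree of a loop in $\Omega\setminus\Sigma_u$ is the winding number of $u$ along it. Let $\T_u$ be the set of points of $\Omega$ all of whose neighbourhoods contain such a loop with nonzero degree. This is a relatively closed subset of $\Sigma_u$.

A loop in $\Omega\setminus\Sigma_u$ that bounds a $2$-chain in $\Omega\setminus\T_u$ has degree zero. To see this, make the chain polyhedral and subdivide it until each triangle lies in a ball where all degrees vanish. Since $\mathcal H^{n-1}(\Sigma_u)=0$, almost every small translation moves all edges off $\Sigma_u$, and we can add the degrees of the triangles. Using small perturbations of loops, the degree therefore defines a homomorphism
\begin{equation}\label{hom}
\deg\colon H_1(\Omega\setminus\T_u;\mathbb Z)\to\mathbb Z .
\end{equation}

\begin{proposition}[Density bound]\label{dens}
$\Theta_u(Z)\ge\Theta_*$ for every $Z\in\T_u$.
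\end{proposition}

\begin{proof}
Suppose that the relatively open subset $\{\Theta_u<\Theta_*\}$ of $\T_u$ is nonempty. By Baire's theorem it contains a point $Z_0$ at which the upper semicontinuous function $\Theta_u|_{\T_u}$ is continuous. Put $\theta_0:=\Theta_u(Z_0)\in(0,\Theta_*)$ and $\delta:=10^{-3}$. We write $L^d$ for the closed $d$-neighbourhood of a plane $L$.

\emph{Step 1.} We claim that there is $r_0>0$ with the following property. For $Z\in\T_u\cap D_{r_0}(Z_0)$ and $\rho\le r_0$, there is an $(n-2)$-plane $L\ni Z$ such that
\begin{equation}\label{claim}
\T_u\cap D_\rho(Z)\subset L^{\delta\rho},\qquad\text{and all loops in }D_\rho(Z)\setminus L^{\delta\rho}\text{ have degree zero.}
\end{equation}
Otherwise \eqref{claim} fails along sequences $Z_k\to Z_0$ and $\rho_k\to0$.Monotonicity and the continuity at $Z_0$ give $\Theta_u(Z_k,\lambda\rho_k)\to\theta_0$ for every $\lambda>0$. Hence a subsequence of $u(Z_k+\rho_k\,\cdot)$ converges to a stationary cone $v$ with $\Theta_v(0)=\theta_0$. Every limit point of the rescaled sets $\T_u$ has density at least $\theta_0$ for $v$, so it lies in the spine $S$. For large $k$, the part of the rescaled set $\T_u$ in $D_1$ is thus contained in $S^\delta$.

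If $\dim S\le n-3$, then $D_1\setminus S^\delta$ is simply connected. By \eqref{hom}, any $(n-2)$-plane containing $S$ gives \eqref{claim}. If $\dim S=n-2$, then $v$ has degree zero around $S$, by \eqref{degree}. The homology of $D_1\setminus S^\delta$ is generated by one circle, on which the convergence is uniform by Lemma \ref{stab}. So \eqref{claim} holds in this case too, a contradiction.

\emph{Step 2.} Take a polygonal loop $\gamma$ in $D_{r_0/2}(Z_0)\setminus\Sigma_u$ with nonzero degree. Fix $\rho<\min\{r_0/10,\dist(\gamma,\T_u)\}$ and put $d:=\delta\rho$. Write $\gamma$ as the boundary of a sum of triangles of diameter at most $d$ in $D_{r_0/2}(Z_0)$. We modify vertices and edges, each time applying \eqref{claim} at a nearby point $Z\in\T_u$. The loop $\gamma$ is not affected.

If a vertex is closer than $10d$ to $\T_u$, move it normally to $L$ until its distance from $L$ is $11d$. All vertices now have distance at least $10d$ from $\T_u$.

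Suppose that the segment between two adjacent new vertices comes closer than $4d$ to $\T_u$. Move its endpoints normally to $L$, by at most $5d$, to distance at least $5d$ from $L$. Then join them in the connected set $D_{40d}(Z)\cap\{\dist(\cdot,L)\ge5d\}$. We use the resulting path as the new edge. All new edges have distance at least $4d$ from $\T_u$, and lie within $100d$ of the old ones.

The boundary of each new triangle lies in a ball of radius $102d$. If this ball misses $\T_u$, the degree is zero. Otherwise the loop lies in $D_{\rho/2}(Z)$ for some $Z\in\T_u$. Perturb it off $L$ and push it normally to distance at least $2d$ from $L$. This homotopy does not meet $\T_u$, so the degree is zero by \eqref{claim}. Adding over the triangles gives $\deg\gamma=0$, a contradiction.
\end{proof}

\section{Linear systems with translation-invariant coefficients}\label{s4}

\subsection{The spectral gap}
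Let $\mathcal V$ be the real space of those $\Psi\in H^1(\mathbb S,\sigma;\mathbb C)$ for which $\Psi\cdot\phi=0$ on the equator, and put
\[
Q(\Psi):=\int_{\mathbb S}|\nabla_\omega\Psi|^2\dd\sigma-c_1\int_0^{2\pi}|\Psi(e^{i\vartheta},0)|^2\dd\vartheta .
\]
The form $Q$ on $\mathcal V$ is closed and bounded below in $L^2(\sigma)$, and it has compact resolvent.

\begin{lemma}\label{gap}
There is an orthonormal basis $\{e_j\}_{j\ge0}$ of $L^2(\mathbb S,\sigma;\mathbb C)$, made of eigenfunctions of $Q$ with eigenvalues $\mu_j$, such that:
\begin{itemize}
\item $e_0$ is a multiple of $i\Phi$, and $\mu_0=0$;
\item $e_1,e_2$ span the same space as $r\partial_{x_1}\Phi,r\partial_{x_2}\Phi$, and $\mu_1=\mu_2=2s-1$;
\item $\mu_j\ge2s-1$ for $j\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
If an extension has the form $r^\gamma G(\omega)$, then $G$ solves the weighted eigenvalue equation in $\mathbb S$ with eigenvalue $\gamma(\gamma+2-2s)$. This number is $0$ for $\gamma=0$, and $2s-1$ for $\gamma=-1$. Multiply the identity $(-\Delta)^s\phi=c_1|x|^{-2s}\phi$ by $i$, or differentiate it in $x$, and take the components orthogonal to $\phi$. We find that $i\Phi$ and $r\partial_{x_j}\Phi$ are eigenfunctions of $Q$, with the stated eigenvalues.

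The first Dirichlet eigenvalue of $\mathbb S$ is $4s$, with positive eigenfunction $\omega_3^{2s}$. Since $4s>2s-1$, the form $\int(|\nabla_\omega\Psi|^2-(2s-1)|\Psi|^2)\dd\sigma$ is minimized, for a given trace, by the solution of its Euler equation. For the trace $e^{ik\vartheta}$, this solution is the restriction to $\mathbb S$ of the extension of $|x|^{-1}e^{ik\vartheta}$. Its conormal derivative is $b_{|k|}e^{ik\vartheta}$.

The trace of $\Psi\in\mathcal V$ is $ie^{i\vartheta}\psi$ with $\psi$ real, so $|\hat\psi_{-l}|=|\hat\psi_l|$. It follows that
\[
Q(\Psi)-(2s-1)\|\Psi\|_{L^2(\sigma)}^2\ge2\pi\sum_{l\in\mathbb Z}\Big(\frac{b_{|l+1|}+b_{|l-1|}}2-c_1\Big)|\hat\psi_l|^2 .
\]
By \eqref{cb}, the terms with $l\ne0$ are nonnegative. Hence the left side is nonnegative on the hyperplane $\{\hat\psi_0=0\}$, and at most one eigenvalue lies below $2s-1$.
\end{proof}

\subsection{A Neumann problem}
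Let $\mathcal C:=\{(r,y):0<r<1/16,\ |y|<1/4\}$.

\begin{lemma}\label{neu}
Let $(\nu,b)$ be either $(3-2s,\beta)$ or $(1-2s,0)$. Let $v\in C^\infty(\mathcal C)$ satisfy $|v|\le Mr^{-b}$ and
\[
\partial_r(r^\nu\partial_rv)+r^\nu\Delta_yv=0,\qquad\lim_{r\to0}r^\nu\partial_r\!\int v\varphi\dd y=0\quad\text{for all }\varphi\in C_c^\infty(\{|y|<\tfrac14\}).
\]
Then there is an affine function $\ell(y)$, with coefficients bounded by $cM$, such that $|v(r,y)-\ell(y)|\le cM(r^2+|y|^2)$ for $r<1/32$ and $|y|<1/8$.
\end{lemma}

\begin{proof}
Mollify $v$ in $y$. The mollified function and its $y$-derivatives satisfy
\begin{equation}\label{ode}
\partial_rv(r,\cdot)=-r^{-\nu}\int_0^r\rho^\nu\Delta_yv(\rho,\cdot)\dd\rho .
\end{equation}
So they are $C^1$ up to $r=0$, and no boundary term appears in Caccioppoli's inequality with weight $r^\nu$. Apply that inequality to the successive $y$-derivatives and remove the mollification. This gives
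\[
\int_0^{1/32}r^\nu\|v(r,\cdot)\|^2_{H^j(\{|y|<1/8\})}\dd r\le c(j)M^2\qquad\text{for every }j .
\]
By \eqref{ode}, $\|\partial_rv(r,\cdot)\|_{H^j}\le c(j)Mr^{(1-\nu)/2}$, which is integrable because $\nu<3$. Thus $\|v(r,\cdot)\|_{H^j}\le c(j)M$. Using \eqref{ode} again gives $\|\partial_rv(r,\cdot)\|_{H^j}\le c(j)Mr$. The assertion follows from Sobolev's embedding and Taylor's formula.
\end{proof}

\subsection{Decay for the linearized system}
Consider $V\in L^2(B_{3/4};\mu)$ which is of class $H^1$, up to $\{t=0\}$, away from the axis $\{r=0\}$. Put $v_j(r,y):=\int_{\mathbb S}V(r\omega,y)\cdot e_j(\omega)\dd\sigma$. We assume the following, for some $M\ge1$.
\begin{enumerate}
\item[(J1)] $V\cdot\phi=0$ on $\{t=0\}$. Moreover
\[
\int\nabla V\cdot\nabla\Psi\dd\mu=\int c_1|x|^{-2s}\,V\cdot\Psi\dd Z
\]
for every $\Psi\in H^1(\mu)$ which has compact support in $\{R<3/4,\ r>0\}$ and satisfies $\Psi\cdot\phi=0$ on $\{t=0\}$.
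\item[(J2)] For each $|\eta|\le1/4$ there is $\kappa(\eta)\in\R^2$, with $|\kappa(\eta)|\le M$ and $\kappa(0)=0$, such that
\[
\int_{B_\rho((0,\eta))}|V+\kappa(\eta)\cdot\nabla_x\Phi|^2\dd\mu\le M^2\rho^{N-2\beta}\qquad\text{for }\rho\le1/8 .
\]
\item[(J3)] $\nabla_yV\in L^2(B_{1/2};\mu)$, and the functions $k_j:=rv_j$, $j=1,2$, satisfy
\begin{equation}\label{bal}
\iint_{\mathcal C}r^{1-2s}\,\nabla k_j\cdot\nabla\zeta\dd r\dd y=0 .
\end{equation}
Here $\zeta=\chi(r)\varphi(y)$, where $\chi\in C_c^\infty([0,1/16))$ is constant near $0$ and $\varphi\in C_c^\infty(\{|y|<1/4\})$.
\end{enumerate}

\begin{proposition}\label{lin}
Assume \textnormal{(J1)--(J3)} and let $0<\alpha<2s-1$. There are $a\in\R$ and a linear map $A\colon\R^m\to\R^2$ such that
\[
\int_{B_\tau}|V-a\,i\Phi+(Ay)\cdot\nabla_x\Phi|^2\dd\mu\le c(n,s,\alpha)M^2\tau^{N+2\alpha}\qquad\text{for }\tau\le1/32 .
\]
\end{proposition}

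\begin{proof}
Let $\mathcal L:=\partial_r^2+\frac{3-2s}r\partial_r+\Delta_y$. Testing (J1) with $\zeta(r,y)e_j(\omega)$ gives $\mathcal Lv_j=\mu_jr^{-2}v_j$ for $r>0$, so $v_j$ is smooth there. For $J\ge3$ put $f:=(\sum_{j=3}^Jv_j^2)^{1/2}$. By Lemma \ref{gap} and Kato's inequality,
\begin{equation}\label{kato}
\mathcal Lf\ge(2s-1)r^{-2}f\qquad\text{on }\{f>0\}.
\end{equation}
The functions $f$ and $|v_j|$ are subsolutions of $\mathcal L$. Apply the local sup estimate on the ball of radius $r/2$ centred at $(r,y)$, and use (J2) with $\eta=y$ and $\rho=2r$. Since $\kappa\cdot\nabla_x\Phi$ has components only along $e_1,e_2$, we obtain in $\mathcal C$, uniformly in $J$,
\begin{equation}\label{rough}
f+|v_0|\le cMr^{-\beta},\qquad|k_1|+|k_2|\le cM,\qquad|k_1(r,0)|+|k_2(r,0)|\le cMr^{1-\beta}.
\end{equation}
The last bound uses $\kappa(0)=0$.

\emph{Step 1: The modes $j\ge3$.} The operator $\mathcal M:=\mathcal L-(2s-1)r^{-2}$ satisfies
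\[
\mathcal Mr^\gamma=(\gamma+1)(\gamma+1-2s)r^{\gamma-2}.
\]
For $|y_0|\le1/8$ and $\delta>0$ let
\[
w:=C_1r^{-\beta}|y-y_0|^2+C_2r^\alpha+\delta r^{-1}.
\]
Then $\mathcal Mw\le2mC_1r^{-\beta}-c^{-1}C_2r^{\alpha-2}$. Choose first $C_1$, and then $C_2$, as large multiples of $M$. In the cylinder $\{0<r<1/16,\ |y-y_0|<1/8\}$ we then have $\mathcal Mw\le0$. By \eqref{rough}, $f\le w$ on its boundary and for small $r$. By \eqref{kato}, $f-w$ has no positive interior maximum. Letting $\delta\to0$ and $J\to\infty$ gives
\[
\sum_{j\ge3}v_j(r,y_0)^2\le cM^2r^{2\alpha}.
\]

\emph{Step 2: The mode $j=0$.} The equation and \eqref{rough} show that $r^{3-2s}\partial_r\int v_0\varphi\dd y$ has a limit as $r\to0$. A nonzero limit would make $\int v_0\varphi\dd y$ grow like $r^{-2\beta}$, contradicting \eqref{rough}. Lemma \ref{neu} now gives $|v_0-a_0|\le cMR$ for a constant $a_0$.

\emph{Step 3: The modes $j=1,2$.} By \eqref{bal} and \eqref{rough}, $k_j$ satisfies the hypotheses of Lemma \ref{neu} with $\nu=1-2s$. Thus $|k_j-\ell_j(y)|\le cMR^2$. The last bound in \eqref{rough} gives $\ell_j(0)=0$.

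The function $a_0e_0+r^{-1}(\ell_1e_1+\ell_2e_2)$ has the form $a\,i\Phi-(Ay)\cdot\nabla_x\Phi$. The assertion follows from Parseval's identity, because $\int_{B_\tau}R^4r^{-2}\dd\mu=c\tau^{N+2}$.
\end{proof}

\section{Nonlocal linearization and flatness improvement}\label{s5}

Throughout this section
\begin{equation}\label{set}
u\text{ is stationary in }D_2,\qquad\Theta_u(0,2)\le\Lambda .
\end{equation}
We write $W:=U-\Phi$ and $\eps:=\Ex_u(\phi;0,1)$. By monotonicity, $\Theta_u(Z,\rho)\le2^{N-2}\Lambda$ for $Z\in D_1$ and $\rho\le1$.

\subsection{Estimates near the axis}

\begin{lemma}[Weighted Caccioppoli inequality]\label{cacc}
$\int_{B_{3/4}}r^2|\nabla W|^2\dd\mu\le c\eps^2$.
\end{lemma}

\begin{proof}
Cover $B_{3/4}$ by interior balls, of radius comparable to $t$, in the region $t\ge r/100$, and by half-balls $B_\rho(Z)$ with $Z=(x_0,y_0)$ and $\rho=|x_0|/20$. We may arrange that the doubled balls lie in $B_1$ and have bounded overlap. It suffices to prove, for each ball $B$ of the cover with radius $\rho$, that
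\begin{equation}\label{loc}
\rho^2\int_B|\nabla W|^2\dd\mu\le c\int_{2B}|W|^2\dd\mu .
\end{equation}
For interior balls this is the usual Caccioppoli inequality for $\operatorname{div}(t^{1-2s}\nabla W)=0$.

Let $B=B_\rho(Z)$. By scaling and Lemma \ref{stab}, there is $\delta\equiv\delta(\data)>0$ such that $\int_{2B}|W|^2\dd\mu\le\delta\rho^N$ implies $\lambda_u\le c\rho^{-2s}$ in $D_{3\rho/2}(Z)$. In that case subtract the equations \eqref{el} for $u$ and $\phi$. Test with $\chi^2W$, where $\chi$ is a cut-off function between $B$ and $\frac32B$. The boundary integrand is
\[
\chi^2(\lambda_uu-\lambda_\phi\phi)\cdot(u-\phi)=\tfrac12\chi^2(\lambda_u+\lambda_\phi)|u-\phi|^2\le c\rho^{-2s}|\chi W|^2 .
\]
By compactness of the trace, its integral is at most
\[
\tfrac12\int|\nabla(\chi W)|^2\dd\mu+c\rho^{-2}\int|\chi W|^2\dd\mu,
\]
and \eqref{loc} follows. If instead $\int_{2B}|W|^2\dd\mu>\delta\rho^N$, then \eqref{loc} follows from the energy bound $\int_B|\nabla W|^2\dd\mu\le c\rho^{N-2}$.
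\end{proof}

The next two lemmas are the counterparts of the $L^2$ estimates of \cite{Si}.

\begin{lemma}\label{key}
If $0\in\T_u$, then
\[
\int_{B_{1/2}}|\nabla_yU|^2\dd\mu\le c\eps^2,\qquad\int_{B_\rho}|W|^2\dd\mu\le c\eps^2\rho^{N-2\beta}\quad\text{for }\rho\le1/2 .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\psi(R)^2$, where $\psi\ge0$ is smooth and nonincreasing, $\psi=1$ on $[0,1/2]$, and $\psi=0$ on $[3/4,\infty)$. Put $q:=-r\partial_r\zeta$, so that $0\le q\le cr^2$. The choice $Y=\zeta\,(z,0)$ in \eqref{stat} gives
\[
\int\zeta\big(2\beta|\nabla U|^2+2|\nabla_yU|^2\big)\dd\mu=\int\big(q|\nabla U|^2+2r\,\partial_rU\cdot(\nabla\zeta\cdot\nabla U)\big)\dd\mu .
\]
An integration by parts in $r$ gives $2\beta\int\zeta|\nabla\Phi|^2\dd\mu=\int q|\nabla\Phi|^2\dd\mu$. We have $\partial_rU=\partial_rW$, $|\partial_r\zeta|\le cr$ and $|\nabla_y\zeta|\le c\psi$. Hence
\[
2r\,\partial_rU\cdot(\nabla\zeta\cdot\nabla U)\le\zeta|\nabla_yU|^2+cr^2|\nabla W|^2 .
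\]
Since $q$ depends only on $(r,y)$, we have $\nabla q\cdot\nabla\Phi=0$. So \eqref{el} for $\phi$, tested with $qW$, gives
\[
2\int q\,\nabla\Phi\cdot\nabla W\dd\mu=2\int q\lambda_\phi\,\phi\cdot(u-\phi)\dd Z\le0 .
\]
Therefore $\int q(|\nabla U|^2-|\nabla\Phi|^2)\dd\mu\le\int q|\nabla W|^2\dd\mu$. Combining these facts with Lemma \ref{cacc},
\begin{equation}\label{excess}
2\beta\int\zeta(|\nabla U|^2-|\nabla\Phi|^2)\dd\mu+\int\zeta|\nabla_yU|^2\dd\mu\le c\eps^2 .
\end{equation}

The first integral in \eqref{excess} equals $\int_{1/2}^{3/4}|\zeta'(\rho)|\rho^{N-2}(\Theta_u(0,\rho)-\Theta_*)\dd\rho$. By Proposition \ref{dens} and monotonicity, it is at least $c^{-1}\int_{B_{1/2}}R^{2-N}|\partial_RU|^2\dd\mu$. This proves the first assertion, and also
\[
\int_{B_{1/2}}R^{2-N}|\partial_RW|^2\dd\mu\le c\eps^2 .
\]
Let $p(\rho)$ be the weighted $L^2$ norm of $W(\rho\,\cdot)$ on the unit hemisphere of $\R^{n+1}_+$. The last inequality and the Cauchy--Schwarz inequality give $|p(\rho)-p(\rho')|\le c\eps|\log(\rho'/\rho)|^{1/2}$ for $\rho,\rho'\le1/2$. Since $p(\rho')\le c\eps$ for some $\rho'\in(1/4,1/2)$, we get $p(\rho)\le c\eps\rho^{-\beta}$. The second assertion follows by integration.
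\end{proof}

\begin{lemma}\label{disp}
There is $\eps_1\equiv\eps_1(\data)>0$ such that the following holds if $\eps\le\eps_1$.
\begin{enumerate}
\item[(i)] For every $|\eta|\le1/4$, the set $\T_u$ contains a point $(\xi,\eta)$ with $|\xi|<1/4$.
\item[(ii)] Every $Z=(\xi,\eta)\in\T_u\cap D_{1/2}$ satisfies $|\xi|\le c\eps$ and
\[
\int_{B_\rho(Z)}|U-\Phi_\xi|^2\dd\mu\le c\eps^2\rho^{N-2\beta}\qquad\text{for }\rho\le1/4 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{stab}, for small $\eps_1$ the circles $\{|x|=1/4\}\times\{\eta\}$ avoid $\Sigma_u$ and have degree one. By \eqref{hom}, the discs they bound meet $\T_u$. This is (i).

In (ii), Lemma \ref{stab} shows that $|\xi|$ is as small as we wish when $\eps_1$ is small. By \eqref{transl}, $\Ex_u(\phi_\xi;Z,1/2)\le c(\eps+|\xi|)$. Lemma \ref{key}, centred at $Z$ and rescaled, gives
\[
\|U-\Phi_\xi\|_{L^2(B_\rho(Z);\mu)}\le c\rho^{N/2-\beta}(\eps+|\xi|)\qquad\text{for }\rho\le1/4 .
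\]
The reverse of \eqref{transl} then yields, provided $|\xi|\le\rho/c$,
\[
c^{-1}\rho^{N/2-1}|\xi|\le\eps+c\rho^{N/2-\beta}(\eps+|\xi|).
\]
Since $\beta<1$, we can fix $\rho\equiv\rho(\data)$ so that the last term in $|\xi|$ is absorbed, and then fix $\eps_1$. Hence $|\xi|\le c\eps$, and (ii) follows.
\end{proof}

\subsection{Flatness improvement}

\begin{proposition}\label{flat}
Let $0<\alpha<2s-1$. There are $\eps_2,\tau\in(0,1/32)$, depending on $\data$ and $\alpha$, with the following property. Assume \eqref{set} and $0\in\T_u$. Let $\phi'$ be a flat vortex whose axis contains $0$, with $\Ex_u(\phi';0,1)\le\eps_2$. Then there is a flat vortex $\phi''$, whose axis contains $0$, such that
\[
\Ex_u(\phi'';0,\tau)\le\tau^\alpha\,\Ex_u(\phi';0,1).
\]
\end{proposition}

\begin{proof}
We may assume $\phi'=\phi$. Consider maps $u_k$ as in the statement, with excesses $0<\eps_k\to0$, and put $V_k:=(U_k-\Phi)/\eps_k$. By Lemma \ref{stab} and Proposition \ref{mps}(e), along a subsequence $U_k\to\Phi$ in $H^1(B_1;\mu)$. By Lemma \ref{cacc}, along a further subsequence $V_k\to V$ locally away from the axis in $B_{3/4}$. This convergence is weak in $H^1$, and strong in $L^2$ for both the functions and their traces. We show that $V$ satisfies (J1)--(J3) with $M\equiv M(\data)$.

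\emph{Step 1: \textnormal{(J1)}.} On $\{t=0\}$ we have $V_k\cdot\phi=-\eps_k|V_k|^2/2$, so $V\cdot\phi=0$. For $\Psi$ as in (J1), subtracting the equations \eqref{el} gives
\[
\int\nabla V_k\cdot\nabla\Psi\dd\mu=\int\lambda_{u_k}V_k\cdot\Psi\dd Z .
\]
By Lemma \ref{stab}, $\lambda_{u_k}\to c_1|x|^{-2s}$ uniformly on the support of the trace of $\Psi$. So we can pass to the limit.

\emph{Step 2: \textnormal{(J2)} and strong convergence.} Given $|\eta|\le1/4$, take $(\xi_k,\eta)\in\T_{u_k}$ from Lemma \ref{disp}. For $\eta=0$ take $\xi_k=0$. Then $|\xi_k|\le c\eps_k$, and for $c\eps_k\le\rho\le1/8$
\begin{equation}\label{morrey}
\int_{B_\rho((0,\eta))}\Big|V_k-\frac{\Phi_{\xi_k}-\Phi}{\eps_k}\Big|^2\dd\mu\le c\rho^{N-2\beta}.
\end{equation}
Along a subsequence $\xi_k/\eps_k\to\kappa(\eta)$, and (J2) follows.

By \eqref{morrey} and \eqref{transl}, $\int_{B_\rho((0,\eta))}|V_k|^2\dd\mu\le c\rho^{N-2}$. Covering the axis by $c\rho^{-m}$ such half-balls gives
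\[
\int_{B_{1/4}\cap\{r<\rho/2\}}|V_k|^2\dd\mu\le c\rho^{2-2s}.
\]
Hence $V_k\to V$ strongly in $L^2(B_{1/4};\mu)$.

\emph{Step 3: \textnormal{(J3)}.} By Lemma \ref{key}, $\nabla_yV_k\rightharpoonup\nabla_yV$ in $L^2(B_{1/2};\mu)$. Let $\zeta$ be as in (J3) and let $l\in\{1,2\}$. In \eqref{stat} take for $Y$ the coordinate direction of $x_l$ multiplied by $\zeta$. Writing $\partial_l=\partial_{x_l}$, we get
\[
\int\Big[|\nabla U_k|^2\omega_l\,\partial_r\zeta-2\eps_k\,\partial_lU_k\cdot\big(\partial_rV_k\,\partial_r\zeta+\nabla_y\zeta\cdot\nabla_yV_k\big)\Big]\dd\mu=0 .
\]
By rotational symmetry, $\int|\nabla\Phi|^2\omega_l\,\partial_r\zeta\dd\mu=0$. The function $\partial_r\zeta$ vanishes near the axis, and $\partial_lU_k\to\partial_l\Phi$ strongly in $L^2$. Dividing by $2\eps_k$ and letting $k\to\infty$,
\[
\int\Big[\omega_l\,\partial_r\zeta\;\nabla\Phi\cdot\nabla V-\partial_l\Phi\cdot\big(\partial_rV\,\partial_r\zeta+\nabla_y\zeta\cdot\nabla_yV\big)\Big]\dd\mu=0 .
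\]
Now test \eqref{el} for $\phi$ with $\omega_l\,\partial_r\zeta\,V$. This is allowed because $\lambda_\phi$ is bounded on its support. The boundary term vanishes since $V\cdot\phi=0$, and $\nabla\omega_l\cdot\nabla\Phi=\partial_l\Phi/r$. So the first term in the last display equals $-\int r^{-1}\partial_r\zeta\;\partial_l\Phi\cdot V\dd\mu$. We arrive at
\[
\int r^{-2}\,(r\partial_l\Phi)\cdot\big(\partial_r(rV)\,\partial_r\zeta+\nabla_y\zeta\cdot\nabla_y(rV)\big)\dd\mu=0 .
\]
Integrating first in $\omega$ gives \eqref{bal}.

\emph{Step 4: Conclusion.} Apply Proposition \ref{lin} with an exponent in $(\alpha,2s-1)$. This determines $\tau\equiv\tau(\data,\alpha)$ such that every such limit $V$ satisfies, for some $a$ and $A$,
\[
\tau^{-N}\int_{B_\tau}|V-a\,i\Phi+(Ay)\cdot\nabla_x\Phi|^2\dd\mu\le\tfrac12\tau^{2\alpha}.
\]
Let $P$ be the skew-symmetric map $(x,y)\mapsto(a\,ix-Ay,A^{T}x)$, and put $\phi_k:=\phi\circ\exp(\eps_kP)$. Since $\Phi$ is locally in $H^1(\mu)$,
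\[
(\Phi_k-\Phi)/\eps_k\to a\,i\Phi-(Ay)\cdot\nabla_x\Phi\qquad\text{in }L^2(B_1;\mu).
\]
By Step 2, $\Ex_{u_k}(\phi_k;0,\tau)\le\tau^\alpha\eps_k$ for large $k$. So for this $\tau$ there is no sequence of counterexamples with $\eps_k\to0$, which proves the proposition.
\end{proof}

\section{Minima}\label{s6}

Tangent maps of a minimizer are minimizers in every ball. Indeed, let $u_k\to u_\infty$ be the blow-up sequence and let $v$ be a competitor for $u_\infty$. Then the product $v\,\overline{u_\infty}\,u_k$ is a competitor for $u_k$. Its energy converges to that of $v$, by Proposition \ref{mps}(e) and dominated convergence.

Put $q:=1+s\in(2s,2)$, and let $D$ be the unit disc of $\R^2$.

\begin{lemma}\label{red}
Let $u_\infty(x,y)=u_0(x)=g(e^{i\vartheta})$ be a minimizer in every ball, with $g$ smooth. Then $\En(u_0;D)\le\En(v;D)$ for every $v\in W^{1,q}_{\rm loc}(\R^2;S^1)$ that equals $u_0$ outside $D$.
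\end{lemma}

\begin{proof}
For $T>2$ put $\ell(y):=\min\{1,(T-|y|)_+\}$ and $K_T:=D\times\{|y|<T\}$. Define $v_T(x,y):=v(x/\ell(y))$ if $|x|<\ell(y)$, and $v_T:=u_\infty$ elsewhere. The $W^{1,q}$ norms of $v_T$ on unit balls are bounded independently of $T$. Since $q>2s$, so are its energies on unit balls.

Consider a point of $K_T$ at distance $\delta\ge1$ from $\{|y|\ge T-1\}$. Replacing $v_T$ by $v(x)$, and $K_T$ by $D\times\R^m$, changes the inner integral of the energy at that point by $O(\delta^{-2s})$. Integrating the kernel in $y$ produces the planar kernel. As $2s>1$, we get
\[
0\le\En(v_T;K_T)-\En(u_\infty;K_T)=|\{|y|<T\}|\,\big(\En(v;D)-\En(u_0;D)\big)+O(T^{m-1}).
\]
Divide by $T^m$ and let $T\to\infty$.
\end{proof}

\begin{proposition}\label{class}
There is an absolute $s_0<1$ such that, for $s\ge s_0$, every nonconstant $u_\infty$ as in Lemma \ref{red} is a flat vortex.
\end{proposition}

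\begin{proof}
Assume $s\ge9/10$; in this proof $C$ denotes absolute constants. We have $\gamma_{2,s}\le C(1-s)$. Wendel's inequality \cite{We} shows that $c_k/k^{2s}$ is comparable to $1$, and tends to $1$ as $s\to1$, uniformly in $k\ge1$.

Let $L$ be the operator on the circle with symbol $c_{|k|}$. In polar coordinates
\[
Lg(\vartheta)=\mathrm{p.v.}\int_{-\pi}^\pi\big(g(\vartheta)-g(\vartheta+h)\big)K(h)\dd h,
\]
where $K$ is even and $0\le K(h)\le C(1-s)|h|^{-1-2s}$. We have $\lambda_{u_0}=|x|^{-2s}\lambda(\vartheta)$ with $\lambda\ge0$, and $Lg=\lambda g$. Let $e$ be the mean value of $\lambda$. Then $e=\sum c_{|k|}|\hat g_k|^2$ and
\begin{equation}\label{low}
\En(u_0;D)\ge\int_D\lambda_{u_0}\dd x=\frac{\pi e}{1-s}.
\end{equation}

\emph{Step 1: A uniform bound.} The equation gives $c_{|k|}|\hat g_k|\le e$. Split the sum $H:=\sum k^2|\hat g_k|^2$ at $|k|=1+e$. This gives
\begin{equation}\label{h1}
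H\le Ce(1+e)^{2-2s}+Ce^2(1+e)^{3-4s}\le C(1+e)^{7/5}.
\end{equation}
Let $\ell:=\frac14(1+H)^{-1/2}$. Let $\chi(|x|)$ be $0$ for $|x|\le1-\ell$, be $1$ for $|x|\ge1$, and be affine in between. Put $w:=\chi u_0+1-\chi$. On the annulus $\mathcal A:=\{1-3\ell<|x|<1+\ell\}$ we have $\int_{\mathcal A}|\nabla w|^q\le C\ell^{1-q}$.

We now use the projection argument of \cite{HL1}. For $|b|\le1/2$ let $\pi_b(w):=(w-b)/|w-b|$ and $v:=(\pi_b|_{S^1})^{-1}\circ\pi_b\circ w$. Then $v=w$ where $|w|=1$, and $|\nabla v|\le C|\nabla w|/|w-b|$. Averaging in $b$, we find a value for which $v\in W^{1,q}_{\rm loc}$ and
\[
\int_{\mathcal A}|\nabla v|^q\le\frac{C\ell^{1-q}}{1-s}.
\]

In $\En(v;D)$, the pairs at distance less than $\ell$ contribute at most
\[
C\gamma_{2,s}\int_{|h|<\ell}|h|^{q-2-2s}\dd h\int_{\mathcal A}|\nabla v|^q\le\frac{C\ell^{1-2s}}{1-s}.
\]
Since $v=1$ for $|x|\le1-\ell$, the other pairs contribute at most
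\[
C\int_D\max\{\ell,1-\ell-|x|\}^{-2s}\dd x\le C\ell^{1-2s}.
\]
Lemma \ref{red}, \eqref{low} and \eqref{h1} now give $e\le C/\ell\le C(1+e)^{7/10}$. Hence $e+H\le C$.

\emph{Step 2: The phase is linear.} Write $g=e^{i(d\vartheta+\psi)}$, with $d\in\mathbb Z$ and $\psi$ periodic. Put $\Delta_h\psi:=\psi(\vartheta+h)-\psi(\vartheta)$. By Step 1, $|d|\le C$ and $|\Delta_h\psi|\le C|h|^{1/2}$. Test $Lg=\lambda g$ with $ig\psi$, and use $\int\Delta_h\psi\dd\vartheta=0$. We get
\[
\iint\big(\sin(dh+\Delta_h\psi)-\sin(dh)\big)\,\Delta_h\psi\;K(h)\dd h\dd\vartheta=0 .
\]
The factor in front of $K$ is always at least $-(\Delta_h\psi)^2$. It is at least $\frac12(\Delta_h\psi)^2$ for $|h|\le h_0$, where $h_0$ is an absolute constant. With $\bar\psi$ the mean value of $\psi$, it follows that
\[
2c_1\|\psi-\bar\psi\|_{L^2}^2\le\iint(\Delta_h\psi)^2K\le3\iint_{|h|>h_0}(\Delta_h\psi)^2K\le C(1-s)\|\psi-\bar\psi\|_{L^2}^2 .
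\]
So $\psi$ is constant when $s$ is close to one.

\emph{Step 3: The degree.} After a rotation and a reflection, $g=e^{id\vartheta}$ with $1\le d\le C$, and $e=c_d$. For each such $d\ge2$ fix a circle-valued map $v$, independent of $s$, with these properties. It equals $u_0$ outside $D$. It equals $\phi(\cdot-a_j)$ on $d$ disjoint small discs with centres $a_j\in D$. It is Lipschitz outside the concentric discs of half the radius.

Pairs of points not lying in the same small disc satisfy $|v(x)-v(x')|\le C\min\{|x-x'|,1\}$, so they contribute at most $C$ to the energy. Therefore
\[
\En(v;D)\le\frac{\pi dc_1}{1-s}+C .
\]
Lemma \ref{red} and \eqref{low} give $c_d\le dc_1+C(1-s)$. Since $c_d\to d^2$ as $s\to1$, this is impossible for $s$ close to one. Hence $d=1$.
\end{proof}

\section{Partial regularity and proof of Theorems \ref{t1} and \ref{t2}}\label{s7}

\subsection{Proof of Theorem \ref{t2}}
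We use Section \ref{s5} with $\Lambda$ replaced by $2^{N-2}\Lambda$, and we take $\eps_{\mathtt b}$ small. By Lemma \ref{disp}, each slice $\{y=\eta\}$ with $|\eta|\le1/4$ contains a point $Z=(\xi,\eta)\in\T_u$. This point satisfies $|\xi|\le c\eps$ and $\Ex_u(\phi_\xi;Z,1/2)\le c\eps$.

Apply Proposition \ref{flat} at $Z$ on the scales $\tau^j/2$. The hypothesis \eqref{set} persists by monotonicity. We obtain flat vortices $\phi_j$, with axes through $Z$, such that
\[
\Ex_u(\phi_j;Z,\tau^j/2)\le c\eps\tau^{j\alpha}.
\]
By homogeneity and the triangle inequality, $\|\Phi_{j+1}-\Phi_j\|_{L^2(B_1(Z);\mu)}\le c\eps\tau^{j\alpha}$. The flat vortices with axis through $Z$ form a compact family, so $\phi_j$ converges to one of them, $\phi^Z$. It satisfies \eqref{decay}. In particular it is the only tangent map at $Z$.

Let $L_Z$ be the axis of $\phi^Z$, and let $|\eta|<1/10$. Let $Z'$ satisfy $0<|Z'-Z|<1/4$, and use \eqref{decay} at a scale $\rho\le1/2$ slightly larger than $2|Z'-Z|$. Lemma \ref{disp}(ii) and Lemma \ref{stab} give, respectively,
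\begin{align}
\dist(Z',L_Z)&\le c\eps|Z'-Z|^{1+\alpha}&&\text{if }Z'\in\T_u,\label{two}\\
\dist(Z',L_Z)&\le\tfrac1{10}|Z'-Z|&&\text{if }Z'\in\Sigma_u.\label{cone}
\end{align}
Apply \eqref{two} to points of $\T_u$ in the slices at distance $1/8$ from $\eta$ in the $m$ coordinate directions. This shows that
\[
L_Z=\{x=\xi+A_\eta(y-\eta)\}\qquad\text{with }|A_\eta|\le c\eps .
\]

By Lemma \ref{stab}, every singular point with $|x|<1/4$ and $|y|<1/10$ has $|x|\le1/10$. By \eqref{cone}, $Z$ is the only such point in its slice. Thus in this cylinder $\Sigma_u$ is the graph of a function $h$ with $|h|\le c\eps$, and the graph lies in $\T_u$. By \eqref{cone}, $h$ is Lipschitz with constant at most one. So \eqref{two} becomes
\[
|h(\eta')-h(\eta)-A_\eta(\eta'-\eta)|\le c\eps|\eta'-\eta|^{1+\alpha}\qquad\text{for }|\eta|,|\eta'|<1/10 .
\]
This implies $Dh(\eta)=A_\eta$ and $\|h\|_{C^{1,\alpha}}\le c\eps$. \qed

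\subsection{Proof of Theorem \ref{t1}}
Let $Z\in\mathcal R_u$ and $\alpha<2s-1$. After a rotation, the hypotheses of Theorem \ref{t2} hold at $Z$ on some small scale, with $\Lambda=2\Theta_*$. So near $Z$ the set $\Sigma_u$ is a $C^{1,\alpha}$ graph, and this graph is contained in $\mathcal R_u$. This proves the first assertion.

Let now $u$ be a minimizer and $s\ge s_0$. By Proposition \ref{class}, a tangent map at a singular point whose spine has dimension $n-2$ is a flat vortex. Hence all tangent maps at points of $\Sigma_u\setminus\mathcal R_u$ have spine of dimension at most $n-3$. The dimension estimate follows from Proposition \ref{mps}(f).

Finally, let $n=3$, and suppose that distinct points $Z_k\in\Sigma_u\setminus\mathcal R_u$ converge to $Z_0\in\Omega$. Blow up at $Z_0$ on the scales $|Z_k-Z_0|$. A subsequence converges to a minimizing cone $u_\infty$, and the rescaled points converge to a unit vector $Z_\infty$. By Lemma \ref{stab}, $Z_\infty$ is singular for $u_\infty$.

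A tangent map of $u_\infty$ at $Z_\infty$ is nonconstant and invariant in the direction $Z_\infty$. By Proposition \ref{class} it is a flat vortex. Thus the hypotheses of Theorem \ref{t2} hold strictly for $u_\infty$ at $Z_\infty$, on some scale. By Proposition \ref{mps}(e) they also hold there for the rescaled maps, when $k$ is large. This gives $Z_k\in\mathcal R_u$, a contradiction. \qed

\end{document}
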